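\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Enc}{Enc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{The Optimal Ackermann Height for Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
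Moshkovitz and Shapira introduced a weak notion of hypergraph regularity, called $\ang\delta$-regularity. They proved that for a small constant $\delta$, a $k$-uniform hypergraph of density $p$ may require $\Ack_k(\Omega(\log(1/p)))$ vertex parts, where $\Ack_k$ is the $k$-th Ackermann function. We determine the dependence on both parameters: for every $k\ge2$ the answer is $\Ack_k(\Theta(\delta^{-1}\log(1/p)))$.

The same construction raises the lower bound for the regularity lemmas of Frankl--R\"odl and R\"odl--Schacht from $\Ack_k(\Omega(\log(1/\e)))$ to $\Ack_k(\Omega(\e^{-2}))$. When the error is measured by total irregularity the exponent $2$ is optimal, which extends a theorem of Fox and Lov\'asz to all uniformities. Our upper bound argument also gives the bound $\Ack_k(O(\log(1/\e)))$ for the hypergraph removal lemma, as predicted by Moshkovitz and Shapira.
\end{abstract}

\section{Introduction}

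Szemer\'edi's regularity lemma~\cite{Sz}, which grew out of his work on arithmetic progressions, splits any graph into boundedly many random-like pieces. Its extensions to $k$-uniform hypergraphs ($k$-graphs) are due to Frankl and R\"odl~\cite{FR}, Gowers~\cite{G06,G07}, Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RSk}, Tao~\cite{Tao}, and R\"odl and Schacht~\cite{RS}. They imply the hypergraph removal lemma and, through it, the multidimensional Szemer\'edi theorem.

The number of pieces is very large. Put $\Ack_1(x)=2^x$, and let $\Ack_{k+1}(x)$ be the result of applying $\Ack_k$ to the number $1$ a total of $x$ times. We round real arguments down and call $x$ the \emph{height}. The proofs of the $k$-graph regularity lemma give $\Ack_k$-type bounds. For graphs, Gowers~\cite{G97} showed that a height polynomial in the inverse error $1/\e$ is necessary. After further work of Conlon and Fox~\cite{CF}, Fox and Lov\'asz~\cite{FL} proved that the height is $\Theta(\e^{-2})$ when the error is measured by total irregularity.

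For $k\ge3$, the necessity of $\Ack_k$ was established by Moshkovitz and Shapira, in~\cite{MS3} for $k=3$ and in~\cite{MS} in general. Their theorem concerns a weak notion called $\ang\delta$-regularity, with $\delta$ fixed, and gives height about $\log(1/p)$ for $k$-graphs of density $p$. For the standard regularity lemmas this yields height $\Omega(\log(1/\e))$; see also the account in~\cite{GSW}. For $k=3$, Terry~\cite{Te} obtained height $\Omega(\e^{-1/7})$ in Gowers' formulation. That result requires the graphs in the partition to be quasirandom with an error of inverse $\Ack_3$ type, whereas applications use a polynomial error. In the polynomial regime we know of no proved bound of more than logarithmic height.\footnote{The introduction of~\cite{Te} attributes a polynomial height to~\cite{MS3,MS}. The relevant theorem of~\cite{MS3} assumes $\e=O(p)$ and has height $\log(1/p)$.}

Our main result determines the height up to a constant factor. Here and below, implied constants may depend on $k$, and $\log$ is to base $2$.

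\begin{theo}[Main result, informal statement]\label{t:informal}
Let $k\ge2$, let $p\le1/16$, and let $\delta$ be sufficiently small in terms of $k$. In the worst case, a $k$-graph $H$ of density at least $p$ requires
\begin{enumerate}
\item[(a)] $\Ack_k\big(\Theta(\delta^{-1}\log(1/p))\big)$ vertex parts for a $\ang\delta$-regular partition;
\item[(b)] $\Ack_k\big(\Theta(\delta^{-2}\log(1/p))\big)$ vertex parts for a partition with quasirandom cells and total irregularity at most $\delta\cdot e(H)$.
\end{enumerate}
\end{theo}

\begin{coro}\label{c:RS}
The regularity lemmas of Frankl and R\"odl (for $k=3$) and of R\"odl and Schacht (for every $k$) require $\Ack_k(\Omega(\e^{-2}))$ vertex parts, even when the cells need only be regular with a polynomial error.
\end{coro}

Moshkovitz and Shapira expected an upper bound matching their theorem, and Theorem~\ref{t:informal}(a) supplies one. They also predicted the following extension of Fox's bound~\cite{Fox} for graph removal. It replaces the polynomial height reported in~\cite{MS} by a logarithmic one.

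\begin{theo}\label{t:removal}
Let $F$ be a $k$-graph with $m$ vertices and at least one edge, and let $0<\e\le1/2$. An $n$-vertex $k$-graph that cannot be made $F$-free by deleting at most $\e n^k$ edges contains at least $n^m/\Ack_k(O_F(\log(1/\e)))$ copies of $F$.
\end{theo}

We first discuss the proof informally.

\paragraph{Where does the height come from?}
We give every $k$-tuple a weight, initially of order $p$. In each round the weight is multiplied by $1+\theta$ or $1-\theta$, each with probability about $q$, and is otherwise unchanged. This can continue for about $\log(1/p)/(q\theta^2)$ rounds before much of the mass sits on weights near $1$. We show that a regular partition must notice every round as long as $q\theta$ exceeds a constant multiple of $\delta$. Part~(a) takes $\theta=1$ and $q=\Theta(\delta)$. Part~(b) takes $q=1/8$ and $\theta=\Theta(\delta)$.

\paragraph{Why do the errors not accumulate?}
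We measure the failure of a partition to determine a coloring by the probability that two random points of one cell have different colors. Each round separates such pairs regardless of what earlier rounds did to them. The earlier errors enter only through one small set of exceptional vertices, which is the same for all pairs. A second-moment estimate shows that this set cannot hide the separation. Every round therefore ends with the error bound it started from.

\paragraph{Which ideas come from earlier work?}
Forcing successive approximate refinements by means of codes goes back to Gowers~\cite{G97}. Acting on a small share of the pairs in each round appears in~\cite{CF}, and stopped random-walk weights appear in~\cite{FL}. From~\cite{MS3,MS} we take the plan of proving one-sided implications for a graph whose vertices on one side are $(k-1)$-tuples, and of closing these implications into a cycle. We do not use the core lemma of those papers. The upper bounds combine weak regularity~\cite{FK}, iterated in the spirit of~\cite{Tao,RS}, with the entropy potential used for graphs in~\cite{Fox,SRAL}. The labelings in Section~\ref{s:upper} are a finite analogue of the coordinates of Elek and Szegedy~\cite{ES}.

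\paragraph{How tight are the bounds?}
Both heights in Theorem~\ref{t:informal} are optimal up to a factor depending only on $k$. We do not claim that the exponent $2$ is optimal in Corollary~\ref{c:RS}, since the definition of $\e$-regularity used there is more demanding than small total irregularity.

\subsection{Paper overview}

Section~\ref{s:def} contains the definitions, the formal statements and the core construction. The main lower bound is proved in Section~\ref{s:lower}. Section~\ref{s:standard} transfers it to the standard regularity lemmas. Section~\ref{s:upper} proves the upper bounds and Theorem~\ref{t:removal}, with one technical lemma deferred to Appendix~\ref{s:app}.

\section{Notions of Regularity and Proof Overview}\label{s:def}

Let $V_1,\dots,V_k$ be disjoint sets of size $n$. Write $V_I=\prod_{i\in I}V_i$ and $\bar j=[k]\sm\{j\}$, and let $v_J$ be the projection of a tuple $v$ to $V_J$. We identify a $k$-partite $k$-graph with a set $H\sub V_{[k]}$, so $e(H)=|H|$ and its density is $|H|/n^k$. Viewing $H$ as a bipartite graph between $V_{\bar j}$ and $V_j$ gives a graph $G_H^j$. In a bipartite graph, $e(S,T)$ counts the edges between $S$ and $T$, and $d(S,T)=e(S,T)/(|S||T|)$. We use $\mu$ for uniform probability measure.

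A \emph{$(k-1)$-partition} $\PP$ consists of a partition $\PP_I$ of $V_I$ into \emph{cells} for every $I$ with $1\le|I|\le k-1$, such that each cell of $\PP_I$ projects into a single cell of $\PP_J$ whenever $\emptyset\ne J\sub I$. Its \emph{order} is the number $\sum_j|\PP_j|$ of vertex parts. We do not assume that it is equitable.

A \emph{cylinder set} in $V_I$ is a set $\{v: v_{I\sm\{i\}}\in C_i\text{ for all }i\in I\}$, where $C_i\sub V_{I\sm\{i\}}$. For $|I|=1$ these are just $\emptyset$ and $V_I$. A \emph{polyad} is a nonempty cylinder set in which every $C_i$ is a cell, and a \emph{box} is a product of vertex parts.

\subsection{Regularity of graphs and hypergraphs}

The first two definitions are those of~\cite{MS3,MS}.

\begin{definition}
A bipartite graph on $(P,Q)$ is \emph{$\ang\delta$-regular} if $d(S,T)\ge\frac12d(P,Q)$ whenever $S\sub P$ and $T\sub Q$ have relative sizes at least $\delta$. For $G\sub X\times Y$, a pair of partitions of $X$ and $Y$ is \emph{$\ang\delta$-regular for $G$} if some graph differing from $G$ in at most $\delta e(G)$ edges is $\ang\delta$-regular on every pair of parts.
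\end{definition}

\begin{definition}
A $(k-1)$-partition $\PP$ is \emph{$\ang\delta$-good} if, for $|I|\ge2$ and $j\in I$, every cell of $\PP_I$ is $\ang\delta$-regular as a graph between the cells of $\PP_{I\sm\{j\}}$ and $\PP_j$ into which it projects. It is a \emph{$\ang\delta$-regular partition of $H$} if, in addition, $(\PP_{\bar j},\PP_j)$ is $\ang\delta$-regular for $G^j_H$ for every $j$.
\end{definition}

The partitions in~\cite{MS3,MS} also divide tuples that meet some $V_i$ twice. Such tuples are irrelevant to the lower bound, and Remark~\ref{r:extra} deals with them in the upper bound.

For part~(b) of Theorem~\ref{t:informal} we use a weak notion in the lower bound and a strong one in the upper bound. Section~\ref{s:standard} shows that the strong notion implies the weak one.

\begin{definition}
For $G\sub X\times Y$ put $\disc(P,Q)=\max_{S\sub P,\,T\sub Q}\big|e(S,T)-d(P,Q)|S||T|\big|$. A pair of partitions of $X$ and $Y$ is \emph{$\delta$-balanced for $G$} if $\sum_{P,Q}\disc(P,Q)\le\delta e(G)$, the sum being over all pairs of parts.
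\end{definition}

\begin{definition}\label{d:uniform}
A $(k-1)$-partition $\PP$ is \emph{$\e$-uniform} if there is $\ell\ge1$ with the following property. For every cell $E\in\PP_I$ with $|I|\ge2$, lying in the polyad $K$ and the box $Z$, there is $d_E\in[1/\ell,1]$ such that
\[
\big||E\cap C|-d_E|C|\big|\le\e(2\ell)^{-2^k}|Z|\qquad\text{for all cylinder sets }C\sub K.
\]
For a polyad $K\sub V_{[k]}$ let $d_H(K)=|H\cap K|/|K|$, and let $\irr(K)$ be the maximum of $\big||H\cap C|-d_H(K)|C|\big|$ over cylinder sets $C\sub K$. The \emph{total irregularity} is $\irr_H(\PP)=\sum_K\irr(K)$.
\end{definition}

For $k=2$ uniformity is vacuous, and $\irr_H(\PP)$ is the bipartite form of the quantity studied in~\cite{FL}.

\subsection{Formal statement of the main result}

\begin{theo}[Main result]\label{t:main}
Let $k\ge2$, $c=2^{-7k-41}$ and $\gamma=2^{1-6k}$. Let $0<\delta\le c$ and $0<p\le1/16$. For each of the following statements there are arbitrarily large $n$ and a $k$-graph $H\sub V_{[k]}$, of density between $p$ and $2p$, such that the statement holds for every $\ang\gamma$-good $(k-1)$-partition $\PP$.
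\begin{enumerate}
\item[(a)] If $(\PP_{\bar j},\PP_j)$ is $\ang\delta$-regular for $G_H^j$ for $j=1,2$, then $\PP$ has order at least $\Ack_k\big(c\,\delta^{-1}\log(1/p)\big)$.
\item[(b)] If $(\PP_{\bar j},\PP_j)$ is $\delta$-balanced for $G_H^j$ for $j=1,2$, then $\PP$ has order at least $\Ack_k\big(c^2\delta^{-2}\log(1/p)\big)$.
\end{enumerate}
\end{theo}

Since $\delta\le\gamma$, part~(a) applies to every $\ang\delta$-regular partition of $H$. For comparison, take $k=3$, $\delta=2^{-73}$ and $p=2^{-s}$ with $s\ge4$. The main theorem of~\cite{MS3} gives $\Ack_3(s)$ for partitions refining a prescribed partition with up to $2^{300}$ parts. Theorem~\ref{t:main} gives $\Ack_3(2^{11}s)$ with nothing prescribed beyond the three vertex classes, and the height grows linearly in $1/\delta$ from there. For general $k$, the admissible error improves from $2^{-16^k}$ in~\cite{MS} to $2^{-7k-41}$.

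\begin{theo}[Matching upper bounds]\label{t:upper}
Let $k\ge2$ and $0<\delta,p\le1/2$. Every $H\sub V_{[k]}$ of density at least $p$ has
\begin{enumerate}
\item[(a)] a $\ang\delta$-regular partition of order at most $\Ack_k\big(O(\delta^{-1}\log(1/p))\big)$;
\item[(b)] a $\delta$-uniform partition $\PP$ with $\irr_H(\PP)\le\delta e(H)$ of order at most $\Ack_k\big(O(\delta^{-2}\log(1/p))\big)$.
\end{enumerate}
\end{theo}

\subsection{The core construction and proof overview}

Given a partition $\Q$ of a set $X$, a \emph{random $\Q$-pair} $(x,x')$ is obtained by choosing $x$ uniformly in $X$ and then $x'$ uniformly in the part containing $x$. Note that $(x,x')$ and $(x',x)$ have the same distribution. For a function $\psi$ on $X$ put
\[
\err(\psi\mid\Q)=\Pr[\psi(x)\ne\psi(x')].
\]
Until the end of Section~\ref{s:lower}, each $V_i$ is a copy of $\mathbb Z_3\times\{0,1\}^N$ with $N$ sufficiently large. The $\mathbb Z_3$-coordinate of a vertex $y$ is its \emph{tag} $s(y)$, and $\phi_d(y)$ denotes its first $d$ bits. Define
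\[
\kappa(d)=\max\{d+1,2^{d-3}\},\qquad \gamma_r=2^{-5-6r},
\]
so that $\gamma_{k-1}=\gamma$. Put $F_1(m)=m$, and for $r\ge2$ put
\[
F_r(0)=0,\qquad F_r(m+1)=F_{r-1}\big(\kappa(F_r(m))\big).
\]
We will see that $F_r$ grows like $\Ack_r$.

\begin{lemma}[Core construction]\label{l:core}
Let $I\sub[k]$ have size $1\le r\le k-1$, let $j\in I$ and let $m\ge0$. There is a coloring $\psi\colon V_I\to\{0,1\}^m$ such that every $\ang\gamma$-good $\PP$ with $\err(\psi\mid\PP_I)\le\gamma_r$ satisfies $\err(\phi_{F_r(m)}\mid\PP_j)\le\gamma_1$.
\end{lemma}

The lemma is used as follows. Suppose that $\PP_1$ nearly determines $d$ bits of a vertex of $V_1$. One round of the weight process then forces $\PP_{\bar1}$ to nearly determine a coloring of $V_{\bar 1}$ with exponentially many bits. We take this coloring from Lemma~\ref{l:core}, so $\PP_2$ nearly determines an $\Ack_{k-1}$-type number of bits of a vertex of $V_2$. A second copy of the process, with $V_1$ and $V_2$ exchanged, passes the gain back to $V_1$. The tags keep the two copies apart.

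\section{Proof of Theorem~\ref{t:main}}\label{s:lower}

We begin with four claims. The first provides the codes and the second estimates $F_r$.

\begin{claim}\label{c:code}
For every $d\ge0$ there is a map $\Enc_d\colon\{0,1\}^{\kappa(d)}\times\{0,1\}^d\to\{0,1\}$ such that, for $\omega\ne\omega'$, the functions $\Enc_d(\omega,\cdot)$ and $\Enc_d(\omega',\cdot)$ differ on at least a quarter of $\{0,1\}^d$.
\end{claim}
\begin{proof}
The affine functions on $\mathbb F_2^d$ give $2^{d+1}$ suitable words. By Hoeffding's inequality, a Hamming ball of relative radius $1/4$ contains at most an $\exp(-2^{d-3})$ fraction of all words of length $2^d$. A greedy choice therefore gives at least $2^{2^{d-3}}$ suitable words.
\end{proof}

\begin{claim}\label{c:growth}
Each $F_r$ is increasing, $F_r(m)\ge m$, and $\kappa(F_r(m+6))\ge\Ack_r(m)+6$.
\end{claim}
\begin{proof}
The first two assertions follow by induction from $\kappa(d)>d$. Put $A_r=\kappa\circ F_r$. Then $A_1(m+6)\ge2^{m+3}\ge2^m+6$. For $r\ge2$ we have $A_r(6)\ge7=\Ack_r(0)+6$, and by induction
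\[
A_r(m+7)=A_{r-1}(A_r(m+6))\ge A_{r-1}(\Ack_r(m)+6)\ge\Ack_r(m+1)+6.\qedhere
\]
\end{proof}

Fix a partition $\Q$ of a set $Y$, and let $\R$ be another one. For $Q\in\Q$ and $R\in\R$, call the \emph{piece} $Q\cap R$ \emph{$\tau$-large} if $|Q\cap R|>\tau|Q|$. Let $B_\tau(\R)$ be the union of the pieces that are not $\tau$-large.

\begin{claim}\label{c:pieces}
We have $\mu(B_\tau(\R))\le\tau|\R|$. If $\R$ consists of the fibers of $\phi$, then $\mu(B_{1/2}(\R))\le2\err(\phi\mid\Q)$. If these fibers have equal sizes, then $|\Q|\ge(1-\err(\phi\mid\Q))|\R|$.
\end{claim}
\begin{proof}
The first bound follows by summing over pieces. For the second, a random $\Q$-pair that starts in $B_{1/2}(\R)$ is separated by $\phi$ with probability at least $1/2$. Finally, $1-\err(\phi\mid\Q)=\sum_{Q,R}\mu(Q\cap R)^2/\mu(Q)\le|\Q|/|\R|$.
\end{proof}

The next claim is the only place where the regularity of the partition with respect to $H$ is used.

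\begin{claim}\label{c:test}
Let $G\sub X\times Y$ have density $d$. Let $\mathcal X$ be a partition of $X$, let $\Q,\R$ be partitions of $Y$, and put $B=B_\tau(\R)$, where $\delta\le\tau\le1/2$. Let $(x,x')$ be a random $\mathcal X$-pair, let $y\in Y$ be uniform and independent of it, and let $U=U(x,x')$ be a union of parts of $\R$. Suppose that either
\begin{enumerate}
\item[(a)] $(\mathcal X,\Q)$ is $\ang\delta$-regular for $G$, and $x'$ never has a neighbor in $U(x,x')$; or
\item[(b)] $(\mathcal X,\Q)$ is $\delta$-balanced for $G$.
\end{enumerate}
Then $\E\big[(\one_G(x,y)-\one_G(x',y))\one_{U\sm B}(y)\big]\le3\delta d/\tau$.
\end{claim}
\begin{proof}
The set $U\sm B$ is a union of $\tau$-large pieces.

(a) For $P\in\mathcal X$ and $Q\in\Q$, let $\beta=\beta(P,Q)$ be the maximum, over $\tau$-large pieces $T\sub Q$, of the fraction of $P$ with no neighbor in $T$. Put $\beta=0$ if there is no such piece. The expectation is at most $\sum_{P,Q}\beta\, e(P,Q)/(|X||Y|)$. Suppose that $e^+$ edges are added and $e^-$ are removed to make $(P,Q)$ $\ang\delta$-regular. If $\beta\ge\delta$, then regularity applied to the empty rectangle defining $\beta$ gives $e^+\ge\frac12\beta\tau(e(P,Q)-e^-)$. So in all cases
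\[
\beta\, e(P,Q)\le\delta\, e(P,Q)+2(e^++e^-)/\tau.
\]
The sum of the right-hand sides is at most $3\delta e(G)/\tau$.

(b) Let $P$ be the part containing $x$. By the symmetry of $(x,x')$ and the triangle inequality, every piece $T\sub Q$ satisfies
\[
\E\big(e(x,T)-e(x',T)\big)_+=\tfrac12\E\big|e(x,T)-e(x',T)\big|\le\E\big|e(x,T)-d(P,Q)|T|\big|.
\]
Splitting by sign gives $\sum_{x\in P}\big|e(x,T)-d(P,Q)|T|\big|\le2\disc(P,Q)$. Each $Q$ has at most $1/\tau$ large pieces, so the expectation in the claim is at most $2\delta d/\tau$.
\end{proof}

\subsection{Proof of the core lemma}

\begin{proof}[Proof of Lemma~\ref{l:core}]
We use induction on $r$ and then on $m$. For $r=1$ take $\psi=\phi_m$. The case $m=0$ is trivial. Let $r\ge2$; we pass from $m$ to $m+1$.

Fix $i\in I\sm\{j\}$, and put $J=I\sm\{i\}$ and $d=F_r(m)$. Let $\psi'$ be the coloring for $(I,i,m)$, and let $\psi''$ be the coloring for $(J,j,\kappa(d))$. For $x\in V_J$ and $y\in V_i$ define
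\[
\chi(x,y)=\Enc_d(\psi''(x),\phi_d(y)),\qquad\psi=(\psi',\chi).
\]
Suppose that $\err(\psi\mid\PP_I)\le\gamma_r$. The same bound holds for $\psi'$ and $\chi$, and so $\err(\phi_d\mid\PP_i)\le\gamma_1$. Form pieces using $\PP_i$ and the fibers of $\phi_d$, and let $B$ be the union of those that are not $\frac12$-large. By Claim~\ref{c:pieces}, $\mu(B)\le1/8$. For a random $\PP_J$-pair $(x,x')$ and an independent uniform $y$, Claim~\ref{c:code} gives
\begin{equation}\label{e:core}
\Pr[y\notin B,\ \chi(x,y)\ne\chi(x',y)]\ge\tfrac18\err(\psi''\mid\PP_J).
\end{equation}

To bound this probability from above, fix $P\in\PP_J$ and a part $Q\in\PP_i$ with a $\frac12$-large piece $T$. On $P\times T$ the value of $\chi$ depends only on the first coordinate. It divides $P$ in proportions $\beta\le1/2$ and $1-\beta$. Conditioned on $(x,y)\in P\times Q$, the event in~\eqref{e:core} has probability at most $2\beta(1-\beta)$.

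If $\beta<\gamma$, this is at most $2\gamma$. Otherwise goodness shows that in every cell of $\PP_I$ inside $P\times Q$, each value of $\chi$ has proportion at least $\beta/4$. Two random points of such a cell then have different values with probability at least $\frac14\cdot2\beta(1-\beta)$. Averaging over $P$ and $Q$, the left side of~\eqref{e:core} is at most $4\err(\chi\mid\PP_I)+2\gamma\le6\gamma_r$.

Hence $\err(\psi''\mid\PP_J)\le48\gamma_r\le\gamma_{r-1}$. Since $F_{r-1}(\kappa(d))=F_r(m+1)$, the choice of $\psi''$ completes the proof.
\end{proof}

\subsection{Constructing the $k$-graph}

\paragraph{Parameters.}
Put
\[
L=\log(1/p),\qquad p_0=2p,\qquad\tau=2^{-k-23},\qquad\eta=2^{-14}\gamma.
\]
For part~(a), let $\theta=1$ and let $q$ be the power of $2$ in $[2^{-8}\delta/c,\,2^{-7}\delta/c)$. For part~(b), let $q=1/8$ and $\theta=2^{-5}\delta/c$. Since $2^8c=8\eta\tau$, in both cases
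\begin{equation}\label{e:delta}
\delta\le8\eta\tau\theta q.
\end{equation}
There will be $h=\lfloor L/(64q\theta^2)\rfloor$ rounds. The number $L/(128q\theta^2)$ is at least $cL/\delta$ in case~(a) and at least $c^2L/\delta^2$ in case~(b). It therefore suffices to prove the lower bound $\Ack_k(\lfloor h/2\rfloor)$, and we may assume $h\ge2$.

Define
\[
b_1=k+9,\qquad b_{i+1}=\lfloor F_{k-1}(\kappa(b_i))/4\rfloor,\qquad d_i=3(b_1+\dots+b_i).
\]
Then $b_{i+1}\ge2^{b_i-5}\ge4b_i+4$. Consequently $d_i\le4b_i$, and
\begin{equation}\label{e:depth}
d_{i+1}\le F_{k-1}(\kappa(b_i))\le b_{i+2}.
\end{equation}
Finally, put $q_i=\max\{q,2^{-i-2}\}$ and $\e_i=2^{-b_i/2}$. Note that $q_1=1/8$. We have $\e_2\le2^{-2^{k+3}}\le2^{-7}\eta$ and $\e_{i+1}\le\e_i/4$, whence
\begin{equation}\label{e:tail}
\sum_{l\ge i}2^l\e_l\le2^{-i-2}\eta\le q_i\eta\qquad(i\ge2).
\end{equation}

\paragraph{The weights in direction $j$.}
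Fix $j\in\{1,2\}$, and write $k$-tuples as $(x,y)\in X\times Y$, where $X=V_{\bar j}$ and $Y=V_j$. Let $s(x)$ be the tag of the $V_{3-j}$-coordinate of $x$. For $2\le i\le h$, let $a_i(x)\in\mathbb F_{2^{b_i}}$ be given by the first $b_i$ bits of that coordinate, and put $a_1(x)=0$. Let $\psi_i$ be the coloring of $X$ that Lemma~\ref{l:core} provides for the set $\bar j$, the index $3-j$ and $m=\kappa(b_i)$.

Cut the first $d_h$ bits of $y$ into consecutive blocks $t_1,u_1,z_1,\dots,t_h,u_h,z_h$, where the blocks with index $i$ have $b_i$ bits each. Regard $u_i$ and $z_i$ as elements of $\mathbb F_{2^{b_i}}$. Fix a function $\zeta_i\colon\mathbb F_{2^{b_i}}\to\{0,1,-1\}$ that takes each of the values $\pm1$ on exactly a $q_i$ fraction of the field. This is possible since $q_i$ is a power of $2$ and $b_i\ge i+2$. Define
\[
\xi_i(x,y)=(-1)^{\Enc_{b_i}(\psi_i(x),t_i)}\,\zeta_i\big(u_i+a_i(x)z_i\big).
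\]
Let $g(w)=w$ for $w\le1/2$ and $g(w)=0$ otherwise, and set
\[
W_0=p_0,\qquad W_i=W_{i-1}+\theta\,\xi_i\,g(W_{i-1}).
\]
Then $0\le W_i\le\min\{1,2^ip_0\}$, and a weight that reaches $0$ stays there.

Let $\R_0$ be the partition of $Y$ by tags, and $\R_1$ the partition by $(s(y),t_1,\zeta_1(u_1))$. For $i\ge2$, let $\R_i$ be the partition by $(s(y),\phi_{d_i}(y))$. Each refines the preceding one. The functions $\xi_i(x,\cdot)$ and $W_i(x,\cdot)$ are constant on the parts of $\R_i$.

\begin{claim}\label{c:xi}
Let $1\le i\le h$, and let $y$ be uniform in a part of $\R_{i-1}$.
\begin{enumerate}
\item[(i)] For every $x$, the variable $\xi_i(x,y)$ equals each of $\pm1$ with probability $q_i$.
\item[(ii)] If $\psi_i(x)\ne\psi_i(x')$, then $\Pr[\xi_i(x,y)\ge0,\ \xi_i(x',y)=-1]\ge q_i/4$.
\item[(iii)] Let $i\ge2$, and let $f$ be either $\xi_i$ or $\one[\xi_i=-1]-q_i$. For every $S\sub Y$ we have $\E_x\big|\E_yf(x,y)\one_S(y)\big|\le\e_i$.
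\end{enumerate}
\end{claim}
\begin{proof}
The blocks $t_i,u_i,z_i$ are uniform and independent, which gives~(i). If $a_i(x)\ne a_i(x')$, then $u_i+a_i(x)z_i$ and $u_i+a_i(x')z_i$ are uniform and independent. As $\zeta_i$ has a symmetric distribution, $\xi_i(x,y)$ and $\xi_i(x',y)$ are then independent, and the probability in~(ii) is $q_i(1-q_i)$. If $a_i(x)=a_i(x')$, then the two signs differ for at least a quarter of the values of $t_i$. For each such value the event in~(ii) has probability $q_i$.

For~(iii), choose signs $\sigma_x$ that remove the absolute values. By Cauchy--Schwarz, the square of the left side is at most $\E_y(\E_x\sigma_xf(x,y))^2$. Two rows with different values of $a_i$ are independent and have mean zero, so they contribute nothing to the expanded square. Two independent uniform rows have the same value of $a_i$ with probability $2^{-b_i}=\e_i^2$.
\end{proof}

\begin{claim}\label{c:live}
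For every $x$ and $0\le i\le h$ we have $\E_yW_i(x,y)=p_0$ and $\E_yg(W_i(x,y))\ge p_0/2$. Both statements remain true after conditioning on $s(y)$.
\end{claim}
\begin{proof}
By Claim~\ref{c:xi}(i), the mean is preserved in round $l$ and the second moment grows by a factor of at most $1+2\theta^2q_l$. Since $L\ge4$,
\[
2\theta^2\sum_{l\le h}q_l\le\tfrac12+\tfrac{L}{32}\le(L-3)\ln2.
\]
Thus $\E_yW_i^2\le p_0^2/(8p)=p_0/4$. Now use $g(w)\ge w-2w^2$. The weights do not depend on $s(y)$.
\end{proof}

\paragraph{From weights to edges.}
Carry out the above construction for both $j=1$ and $j=2$. For $v\in V_{[k]}$, consider $s(v_1)+s(v_2)\in\mathbb Z_3$. If it is $0$, put $W(v)=0$. If it is $j\in\{1,2\}$, let $W(v)$ be the final weight $W_h(v)$ in direction $j$. Then $\E W=4p/3$.

Put each $v$ in $H$ independently with probability $W(v)$. Apply Hoeffding's inequality, with a union bound over the $2^{n^{k-1}+n}$ choices of signs on $X$ and of a set $S\sub Y$. For large $N$, we obtain an outcome such that in both directions
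\begin{equation}\label{e:round}
\E_x\big|\E_y(\one_H-W)(x,y)\one_S(y)\big|\le\frac{\theta qp_0\eta}{2|\R_h|}\qquad\text{for all }S\sub Y.
\end{equation}
Fix this $H$. Its density lies between $p$ and $2p$, and it has no edge of weight $0$.

\subsection{The key argument}

Let $\PP$ satisfy the hypothesis of the relevant part of Theorem~\ref{t:main}, and fix a direction $j\in\{1,2\}$.

\begin{lemma}[Key argument]\label{l:key}
Let $1\le i\le h$. If $i=1$, or if $\err(\phi_{d_i}\mid\PP_j)\le\gamma_1$, then $\err(\psi_i\mid\PP_{\bar j})\le\gamma$.
\end{lemma}

\begin{proof}
Throughout, $(x,x')$ is a random $\PP_{\bar j}$-pair and $y\in Y$ is uniform and independent of it. Pieces are formed using $\Q=\PP_j$, and we write $B^l=B_\tau(\R_l)$.

\medskip\noindent\emph{Step 1: three general estimates.}
Let $l\ge2$, let $f$ be $\xi_l$ or $\one[\xi_l=-1]-q_l$, and let $\Gamma(x,x',y)$ depend on $y$ only through its part in $\R_{l-1}$. Applying Claim~\ref{c:xi}(iii) in each such part gives, for every fixed $S\sub Y$,
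\begin{equation}\label{e:mix}
\big|\E\,\Gamma f(x,y)\one_S(y)\big|\le\e_l\|\Gamma\|_\infty,\qquad
\big|\E\,\Gamma f(x',y)\one_S(y)\big|\le\e_l\|\Gamma\|_\infty.
\end{equation}

Next, let $1\le l\le h$, and let $U=U(x,x')$ be a union of parts of $\R_l$ on which $s(x)+s(y)=j$. On $U$ we have $W(x,\cdot)=W_h(x,\cdot)$. Apply~\eqref{e:mix} to every term of $W_h-W_l=\sum_{r>l}\theta g(W_{r-1})\xi_r$ and sum using~\eqref{e:tail}. Apply also~\eqref{e:round} to every set $R\sm B^l$ with $R\in\R_l$. Together these give
\begin{equation}\label{e:later}
\big|\E\,(\one_H-W_l)(x,y)\one_{U\sm B^l}(y)\big|\le\theta q_lp_0\eta.
\end{equation}
The same holds with $x$ and $x'$ exchanged.

Finally, Claim~\ref{c:test} and~\eqref{e:delta} give
\begin{equation}\label{e:reg}
\E\,\big(\one_H(x,y)-\one_H(x',y)\big)\one_{U\sm B^l}(y)\le24\,\theta q_lp_0\eta,
\end{equation}
provided that, in case~(a), $x'$ has no neighbor in $U$.

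\medskip\noindent\emph{Step 2: the exceptional sets are small.}
We claim that
\begin{equation}\label{e:B}
\mu(B^1)\le1/768\qquad\text{and}\qquad\mu(B^i)\le1/768.
\end{equation}
By Claim~\ref{c:pieces}, $\mu(B^1)\le\tau\cdot9\cdot2^{k+9}=9\cdot2^{-14}$. Let $i\ge2$. By the same claim, the $\frac12$-large pieces for $\phi_{d_i}$ cover all but $2\gamma_1=2^{-10}$ of $Y$. Each part of $\PP_j$ has at most one such piece, and the tags cut it into at most three pieces for $\R_i$. Hence $\mu(B^i)\le2^{-10}+3\tau$, proving~\eqref{e:B}.

\medskip\noindent\emph{Step 3: the tags usually agree.}
Put $\pi_0=\Pr[s(x)-s(x')=j]$. On this event let $U=\{y:s(x)+s(y)=j\}$, and otherwise let $U=\emptyset$. For $y\in U$ we have $s(x')+s(y)=0$, so $x'$ has no neighbor in $U$. By Claim~\ref{c:live}, the bound $W_1\le2p_0$ and~\eqref{e:B},
\[
\E\,W_1(x,y)\one_{U\sm B^1}(y)\ge\pi_0p_0\big(\tfrac13-\tfrac2{768}\big)\ge\pi_0p_0/4.
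\]
Now~\eqref{e:later} and~\eqref{e:reg} with $l=1$ give $\pi_0\le100\eta$. By symmetry,
\begin{equation}\label{e:tag}
\Pr[s(x)\ne s(x')]=2\pi_0\le\gamma/2.
\end{equation}

\medskip\noindent\emph{Step 4: a witness for round $i$.}
Let $\mathcal D$ be the event that $s(x)=s(x')$ and $\psi_i(x)\ne\psi_i(x')$, and put $\pi=\Pr[\mathcal D]$. Abbreviate $w=W_{i-1}(x,y)$ and $w'=W_{i-1}(x',y)$. Outside $\mathcal D$ let $U=\emptyset$. On $\mathcal D$ let
\[
U=\big\{y:\ s(x)+s(y)=j,\ \ w'\le\min\{w,\tfrac12\},\ \ \xi_i(x,y)\ge0,\ \ \xi_i(x',y)=-1\big\}.
\]
This is a union of parts of $\R_i$, and on it
\begin{equation}\label{e:gap}
W_i(x,y)-W_i(x',y)\ge w-(1-\theta)w'\ge\theta w.
\end{equation}
In case~(a) we have $\theta=1$, so $W_i(x',\cdot)$ vanishes on $U$ and $x'$ has no neighbor there.

For all $w,w'\ge0$,
\[
w\,\one\big[w'\le\min\{w,\tfrac12\}\big]+w'\,\one\big[w\le\min\{w',\tfrac12\}\big]\ge g(w).
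\]
Apply Claim~\ref{c:xi}(ii) in each part of $\R_{i-1}$, then the symmetry of $(x,x')$ together with this inequality, and then Claim~\ref{c:live}. We obtain
\begin{equation}\label{e:mass}
\E\,w\one_U\ge\frac{q_i}{4}\cdot\frac12\,\E\big[\one_{\mathcal D}\one[s(x)+s(y)=j]\,g(w)\big]\ge\frac{q_ip_0\pi}{48}.
\end{equation}

\medskip\noindent\emph{Step 5: the exceptional set does not cover the witness.}
For $i=1$ we have $\E\,w\one_{U\cap B^1}\le p_0\pi\mu(B^1)=8q_1p_0\pi\mu(B^1)$. For $i\ge2$, use~\eqref{e:mix} first for $\one[\xi_i(x',y)=-1]-q_i$, and then for the increments of $W_{i-1}-W_1$. This gives
\begin{align*}
\E\,w\one_{U\cap B^i}
&\le q_i\,\E\big[\one_{\mathcal D}\,w\,\one_{B^i}\big]+2^ip_0\e_i\\
&\le q_i\Big(2p_0\pi\mu(B^i)+p_0\sum_{l\ge2}2^l\e_l\Big)+2^ip_0\e_i.
\end{align*}
By~\eqref{e:tail} and~\eqref{e:B}, in either case $\E\,w\one_{U\cap B^i}\le q_ip_0(\pi/96+2\eta)$.

Subtract this from~\eqref{e:mass}, use~\eqref{e:gap}, and apply~\eqref{e:later} to both $x$ and $x'$. It follows that the left side of~\eqref{e:reg}, with $l=i$, is at least $\theta q_ip_0(\pi/96-4\eta)$. Therefore $\pi\le96\cdot28\,\eta\le\gamma/2$. Together with~\eqref{e:tag}, this proves the lemma.
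\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show by induction on $1\le i\le h$ that $\err(\phi_{d_{i+1}}\mid\PP_j)\le\gamma_1$ for both $j=1,2$. Lemma~\ref{l:key} applies to round $i$ in both directions, unconditionally if $i=1$ and by the induction hypothesis otherwise. In direction $j$ it gives $\err(\psi_i\mid\PP_{\bar j})\le\gamma_{k-1}$. Lemma~\ref{l:core} and~\eqref{e:depth} then give $\err(\phi_{d_{i+1}}\mid\PP_{3-j})\le\gamma_1$. This completes the induction.

By Claim~\ref{c:pieces}, $|\PP_1|\ge2^{d_{h+1}-1}\ge\kappa(b_{h+1})$. By~\eqref{e:depth}, $\kappa(b_{i+2})\ge\kappa(F_{k-1}(\kappa(b_i)))$. Since $\kappa(b_1)\ge7$, Claim~\ref{c:growth} yields $\kappa(b_{2m+1})\ge\Ack_k(m)+6$ by induction on $m$. Hence $|\PP_1|\ge\Ack_k(\lfloor h/2\rfloor)$, as required.
\end{proof}

\section{Lower Bounds for $k$-Graph Regularity Lemmas}\label{s:standard}

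We first show that a uniform partition with small total irregularity satisfies the hypotheses of Theorem~\ref{t:main}(b). Corollary~\ref{c:RS} then follows by comparing definitions.

\subsection{Uniform partitions}

The following is a form of the standard dense counting lemma.

\begin{claim}\label{c:count}
Let $\PP$ be $\e$-uniform, where $\e\le1$. Let $E\sub V_I$ be a cell with $|I|\ge2$, or a polyad with $I=[k]$. Let $j\in I$, and suppose $E\sub P\times Q$ with $P\in\PP_{I\sm\{j\}}$ and $Q\in\PP_j$. Then for all $S\sub P$ and $T\sub Q$,
\[
|E\cap(S\times T)|=\Big(\frac{|S||T|}{|P||Q|}\pm\e\Big)|E|.
\]
In particular, $\PP$ is $\ang{\sqrt{2\e}}$-good.
\end{claim}
\begin{proof}
Put $\beta=\e(2\ell)^{-2^k}$, and let $Z$ be the box containing $E$. For $J\sub I$ with $2\le|J|<k$, let $E_J$ be the cell into which $E$ projects. The indicator of $E\cap(S\times T)$ is $\one_S\one_T\prod_{J\ni j}\one_{E_J}$.

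Replace the factors $\one_{E_J}$ by $d_{E_J}$ one at a time, in order of decreasing $|J|$. When treating $J$, fix the coordinates outside $J$. The other remaining indicators then define a cylinder set in $V_J$ that lies in the polyad of $E_J$. So each replacement changes the count by at most $\beta|Z|$. We obtain
\[
|E\cap(S\times T)|=\rho|S||T|\pm2^k\beta|Z|,
\]
with $\rho$ independent of $S$ and $T$. The same argument applied to $\one_Z\prod_J\one_{E_J}$ gives $|E|\ge(\ell^{-2^k}-2^k\beta)|Z|\ge\frac12\ell^{-2^k}|Z|$. Comparing $(S,T)$ with $(P,Q)$, the error in the claim is at most $2^{k+1}\beta|Z|\le\e|E|$.
\end{proof}

\begin{theo}\label{t:irr}
For every $k\ge2$ there is $c'>0$ with the following property. For $0<\e\le c'$ and $0<p\le1/16$, there are arbitrarily large $H\sub V_{[k]}$ of density at least $p$ such that every $\e$-uniform $\PP$ with $\irr_H(\PP)\le\e\,e(H)$ has order at least $\Ack_k(c'\e^{-2}\log(1/p))$.
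\end{theo}
\begin{proof}
Take $H$ from Theorem~\ref{t:main}(b) with $\delta=2\e$. For small $c'$, Claim~\ref{c:count} shows that $\PP$ is $\ang\gamma$-good. Let $S\sub P\in\PP_{\bar j}$ and $T\sub Q\in\PP_j$, and put $\sigma=|S||T|/(|P||Q|)$. For each polyad $K\sub P\times Q$, the set $K\cap(S\times T)$ is a cylinder set of size $(\sigma\pm\e)|K|$. Hence
\[
|H\cap K\cap(S\times T)|=\sigma|H\cap K|\pm\big(\e|H\cap K|+\irr(K)\big).
\]
Summing gives $\sum_{P,Q}\disc(P,Q)\le\e\,e(H)+\irr_H(\PP)\le\delta e(H)$, so Theorem~\ref{t:main}(b) applies.
\end{proof}

\subsection{The lemmas of Frankl--R\"odl and R\"odl--Schacht}

A set $E$ is \emph{$(\e,d)$-regular} in a polyad $K$ if $|E\cap C|=(d\pm\e)|C|$ for every cylinder set $C\sub K$ with $|C|\ge\e|K|$. The partitions of~\cite{FR,RS} have, among other properties, the following two.
\begin{enumerate}
\item[(R1)] There are integers $\ell_2,\dots,\ell_{k-1}\le\ell$ such that every cell of uniformity $r\ge2$ is $(\e',1/\ell_r)$-regular in its polyad.
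\item[(R2)] The polyads in which $H$ is not $(\e,d)$-regular for any $d$ contain at most $\e(kn)^k$ tuples in total.
\end{enumerate}
Here $\e'$ is a prescribed function of the $\ell_r$. As everywhere in this paper, the vertex partition is taken to refine the $k$ vertex classes. The formal version of Corollary~\ref{c:RS} is as follows.

\begin{theo}\label{t:RS}
For every $k\ge2$ and all sufficiently small $\e>0$ there are arbitrarily large $H\sub V_{[k]}$, of density at least $1/16$, such that every partition satisfying \textup{(R1)} and \textup{(R2)} with $\e'\le\e(2\ell)^{-2^k}$ has order at least $\Ack_k(\Omega(\e^{-2}))$.
\end{theo}
\begin{proof}
By (R1) the partition is $\e$-uniform. A polyad $K$ in which $H$ is $(\e,d)$-regular has $\irr(K)\le2\e|K|$, and every polyad has $\irr(K)\le|K|$. Thus $\irr_H(\PP)\le(k^k+2)\e n^k$. Apply Theorem~\ref{t:irr} with $p=1/16$ and with $16(k^k+2)\e$ in place of $\e$.
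\end{proof}

\section{Matching Upper Bounds and the Removal Lemma}\label{s:upper}

We now allow $m\ge k$ classes $V_1,\dots,V_m$ of size $n$, and constants may depend on $m$. Theorem~\ref{t:upper} needs only $m=k$. For $f\colon V_I\to\mathbb R$, let $\|f\|_\square$ be the maximum of $|\E f\one_C|$ over cylinder sets $C$.

\subsection{Labelings and entropy}

We need two standard facts, on random rounding and on weak regularity.

\begin{claim}\label{c:round}
Let $\e\le1/(m+1)$ and $n\ge\e^{-3}$. Suppose that $f\colon V_I\to[0,1]$ has independent random values, with pointwise mean $\bar f$. Then $\Pr[\|f-\bar f\|_\square>\e]\le\e$.
\end{claim}
\begin{proof}
With $r=|I|$, Hoeffding's inequality and a union bound over cylinder sets give the bound $2\cdot2^{mn^{r-1}}\exp(-2\e^2n^r)\le\e$.
\end{proof}

Suppose we are given a partition $\B_J$ of $V_J$ for every $(r-1)$-set $J$, and a coloring $\chi_I\colon V_I\to[M]$ for every $r$-set $I$. Let $\B_I$ be the partition of $V_I$ generated by the $\B_J$ with $J\subset I$. Let $f_{I,\omega}(v)$ be the proportion of color $\omega$ in the part of $\B_I$ containing $v$. The \emph{energy} $\sum_{I,\omega}\E f_{I,\omega}^2$ is at most $2^m$ and does not decrease under refinement.

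\begin{claim}\label{c:weak}
One can split every part of every $\B_J$ into at most $2^{2^mM/\e^2}$ sets so that afterwards, for all $I$ and all $\B_I$-measurable functions $u_\omega\colon V_I\to[0,1]$,
\[
\Big\|\sum_\omega u_\omega\big(\one[\chi_I=\omega]-f_{I,\omega}\big)\Big\|_\square\le\e.
\]
\end{claim}
\begin{proof}
If a cylinder set violates the inequality, split the relevant $\B_J$ by the sets defining it. The functions $f_{I,\omega}$ then change by more than $\e$ in total $L^1$ norm. By Cauchy--Schwarz and Pythagoras, the energy grows by more than $\e^2/M$. This can happen at most $2^mM/\e^2$ times.
\end{proof}

Put $D=2^{m+2}$. A \emph{labeling of rank $r$ and size $a$} is a family of maps $\lambda_I\colon V_I\to[a_I]$, for $1\le|I|\le r$, with $a_I\le a$ and
\begin{equation}\label{e:label}
\big\|\one[\lambda_I=b]-1/a_I\big\|_\square\le a^{-D}\qquad\text{for all }b\in[a_I].
\end{equation}
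A labeling of rank $k-1$ defines a $(k-1)$-partition, whose cells in $V_I$ are the nonempty fibers of $(\lambda_J)_{J\sub I}$. Each $V_I$ contains at most $a^{2^m}$ cells or polyads.

For $m=k$ and $a\ge2$ this partition is $(1/a)$-uniform, with $\ell=a$ and $d_E=1/a_I$. Indeed, every box has measure at least $(2a)^{-k}$, and $a^{-D}(2a)^k\le a^{-1}(2a)^{-2^k}$.

Say that a function has \emph{level $r$} if it is bounded by a fixed iterate of $\Ack_r$. For $r\ge1$ these functions include polynomials and exponentials and are closed under composition. Applying such a function $T$ times, starting from $M\ge2$, gives at most $\Ack_{r+1}(O(T+\log M))$. The next lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:label}
For $0\le r<k$ there is an increasing function $U_r$, of level $r$ if $r\ge1$, with the following property. Let $M$ be sufficiently large, let $n\ge U_r(M)^{4D}$, and let $\chi_I\colon V_I\to[M]$ be given for $1\le|I|\le r$. Then there is a labeling of rank $r$ and size $a\in[M,U_r(M)]$ such that every $\chi_I$ agrees with a function of $(\lambda_J)_{J\sub I}$ outside a set of measure at most $1/M$.
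\end{lemma}

Let $\varphi(z)=z\ln z-z+1\ge0$. We interpret $f\varphi(f'/f)$ as $0$ when $f=f'=0$. Fix a sufficiently large constant $C_0=C_0(m)$.

\begin{lemma}\label{l:entropy}
For $0<\alpha,p\le1/2$ there is $n_0\le\Ack_k(O(\alpha^{-1}\log(1/p)))$ such that the following holds for $n\ge n_0$. Let $H_I\sub V_I$, for $I$ in some family of $k$-subsets of $[m]$, all have the same density $d\ge p$. Then there is a labeling of rank $k-1$ and size $a$, with $a\ge(\alpha p)^{-C_0}$ and $a^{3D}\le n_0$, and there are refinements $\B_I$ of its polyad partitions, with the following properties. Write $f_I$ and $f'_I$ for the conditional expectations of $\one_{H_I}$ on the polyads and on $\B_I$ respectively. Then
\begin{enumerate}
\item[(i)] $\|u(\one_{H_I}-f'_I)\|_\square\le a^{-D}$ for every $\B_I$-measurable $u\colon V_I\to[0,1]$;
\item[(ii)] $\E f_I\varphi(f'_I/f_I)\le\alpha d$, and consequently $\E|f_I-f'_I|\le\sqrt{2\alpha}\,d$.
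\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{potential} of a labeling is the sum over $I$ of the conditional entropy, in nats, of $\one_{H_I}$ given the polyad. It lies between $0$ and $2^md(1+\ln(1/d))$. Start with the constant labeling, regarded as having size $\lceil(\alpha p)^{-C_0}\rceil$.

Given a labeling of size $a$, apply Claim~\ref{c:weak} to its cells of uniformity $k-1$, with the two-colorings $\one_{H_I}$ and $\e=a^{-D}$. This yields partitions $\B_J$ with at most $M=a^{2^m}2^{2^{m+1}a^{2D}}$ parts, and~(i) holds. Passing from the polyads to $\B_I$ lowers the conditional entropy by
\[
\E\Big[f_I\,\varphi\Big(\frac{f'_I}{f_I}\Big)+(1-f_I)\,\varphi\Big(\frac{1-f'_I}{1-f_I}\Big)\Big]\ge\E f_I\varphi(f'_I/f_I).
\]
Stop if the first inequality in~(ii) holds for every $I$. The second then follows from Pinsker's inequality for the probability densities $f'_I/d$ and $f_I/d$.

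Otherwise, apply Lemma~\ref{l:label} to the partitions $\B_J$, viewed as colorings, with constant colorings on smaller sets. By Fano's inequality, the conditional entropy of each $\B_J$ given the new labels on subsets of $J$ is $O(M^{-1}\ln M)$. The potential therefore drops by at least $\alpha d-O(M^{-1}\ln M)\ge\alpha d/2$.

So the process stops after $O(\alpha^{-1}\log(1/p))$ steps. Each step increases the size by applying at most a function of level $k-1$. Hence all sizes, and all the required lower bounds on $n$, are at most $\Ack_k(O(\alpha^{-1}\log(1/p)))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

\begin{proof}
Let $d$ be the density of $H$. Apply Lemma~\ref{l:entropy} with $m=k$, taking $\alpha=\delta/300$ for~(a) and $\alpha=\delta^2/8$ for~(b). If $n<n_0$, the partition into singletons has all the required properties. Otherwise let $\PP$ be the partition defined by the labeling, and omit the index $I=[k]$. We have $1/a\le\delta^2p/100$. The partition has order at most $ka$ and is $(1/a)$-uniform, so it is $\ang\delta$-good by Claim~\ref{c:count}.

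For~(b), properties (i) and (ii) give $\irr_H(\PP)/n^k\le\E|f-f'|+a^{2^k}a^{-D}\le\delta d$.

For~(a), put $\Delta=(\frac34f-f')_+$. Since $\varphi\ge1/30$ on $[0,3/4]$, we have $\E\Delta\le30\alpha d$. Call a polyad $K$ \emph{kept} if
\[
\mu(H\cap K)\ge a^{-2^k-1}\qquad\text{and}\qquad\E\Delta\one_K\le\tfrac14\mu(H\cap K),
\]
and let $A$ be the union of the kept polyads. Delete all edges outside $A$. Inside $A$, add each non-edge independently with probability $u=\Delta/(1-f')$, where $u=0$ if $\Delta=0$. The pointwise mean of the resulting indicator is
\[
\one_A(f'+\Delta)+\one_A(1-u)(\one_H-f').
\]
By (i) and Claim~\ref{c:round}, some outcome $H'$ satisfies $\|\one_{H'}-\one_A(f'+\Delta)\|_\square\le2a^{-D}$. The deleted edges have measure at most $1/a+4\E\Delta$, and the added edges at most $\E\Delta+2a^{-D}$. The total is at most $150\alpha d+3/a\le\delta d$.

Let $P\in\PP_{\bar j}$ and $Q\in\PP_j$. If $P\times Q$ contains no kept polyad, then $H'$ is empty there, and so is $\ang\delta$-regular. Otherwise put $w=\mu(H\cap A\cap(P\times Q))$, so that $a^{-D}\le w/a$. Then
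\[
\mu(H'\cap(P\times Q))\le\tfrac54w+2w/a\le1.3w.
\]
Suppose that $S\times T\sub P\times Q$ has relative size $\sigma\ge\delta^2$. Since $f'+\Delta\ge\frac34f$, Claim~\ref{c:count} gives
\[
\mu(H'\cap(S\times T))\ge\tfrac34(\sigma-1/a)w-2w/a\ge0.7\sigma w.
\]
Thus $G^j_{H'}$ is $\ang\delta$-regular on $(P,Q)$.
\end{proof}

\begin{remark}\label{r:extra}
To extend $\PP$ to tuples from distinct vertex parts that meet some $V_i$ twice, proceed by increasing uniformity and make every polyad of such tuples a single cell. These cells satisfy Definition~\ref{d:uniform} with $d_E=1$. The proof of Claim~\ref{c:count} applies to them unchanged, so the extended partition is still $\ang\delta$-good.
\end{remark}

Theorems~\ref{t:main},~\ref{t:upper} and~\ref{t:irr} together give Theorem~\ref{t:informal}.

\subsection{Proof of Theorem~\ref{t:removal}}

\begin{proof}
Let $F$ have vertex set $[m]$ and $\ell$ edges. A maximal family of edge-disjoint copies of $F$ in the given $k$-graph has $dn^k$ members, where $d\ge p:=\e/\ell$. Let $V_1,\dots,V_m$ be copies of the vertex set, and regard each member of the family as a point of $V_{[m]}$. For an edge $I$ of $F$, let $H_I$ be the projection of the family to $V_I$. It has density $d$.

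Let $n_0$ be given by Lemma~\ref{l:entropy} with $\alpha=2^{-10}\ell^{-4}$, so $n_0\le\Ack_k(O_F(\log(1/\e)))$. If $n<2m^2n_0$, a single copy of $F$ proves the theorem. Otherwise apply the lemma.

Call a point of $V_I$ \emph{deficient} if $f'_I<f_I/2$ there. Call a polyad \emph{bad} if $f_I<d/(4\ell)$ on it, or if more than a $1/(4\ell)$ fraction of its points are deficient. The part of $H_I$ in bad polyads has measure at most
\[
d/(4\ell)+8\ell\,\E|f_I-f'_I|<d/\ell.
\]
Hence some member of the family projects to a polyad $K_I$ that is not bad, for every edge $I$. Let $\Omega\sub V_{[m]}$ consist of the points all of whose labels agree with those of this member.

Using~\eqref{e:label}, replace label indicators by their densities in order of decreasing $|J|$, as in Claim~\ref{c:count}. Doing so for all $J$ gives $\mu(\Omega)\ge\frac12a^{-2^m}$. Doing so only for $J\not\sub I$ gives
\[
\mu\{v\in\Omega:v_I\in S\}=\rho_I\,\mu(S)\pm2^ma^{-D}\qquad(S\sub K_I),
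\]
with $\rho_I$ independent of $S$. Compare the set of deficient points with $S=K_I$. For each $I$, at most a $1/(2\ell)$ fraction of $\Omega$ has a deficient projection to $V_I$. So at least half of $\Omega$ has no deficient projection, and
\[
\E\prod_If'_I(v_I)\ge\tfrac14a^{-2^m}\big(p/(8\ell)\big)^\ell.
\]

Now replace each $f'_I$ by $\one_{H_I}$ in turn. With the coordinates outside $I$ fixed, the product of the other factors is an average of indicators of cylinder sets. By (i), each replacement therefore costs at most $a^{-D}$. Since $a\ge(\alpha p)^{-C_0}$, we get $\E\prod_I\one_{H_I}(v_I)\ge a^{-D}\ge1/n_0$. At most $m^2n^{m-1}$ of the corresponding homomorphisms are not injective. This leaves at least $n^m/(2\,m!\,n_0)$ copies of $F$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:label}}\label{s:app}

We first change the colorings of uniformity $r$ slightly, so that they become very quasirandom relative to a coarse partition of lower uniformity. We then encode them by labels and apply induction to the coarse partition.

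\begin{proof}
For $r=0$ take $U_0(M)=M$ and $a=M$. For $r\ge2$ define
\[
M_0=M^3,\qquad\e_t=\tfrac12U_{r-1}(M_t)^{-D},\qquad M_{t+1}=M_t\,2^{2^mM/\e_t^2}.
\]
Put $T=2^mM^5$ and $U_r(M)=U_{r-1}(M_T)$. The number $M_{t+1}$ is bounded by a function of $M_t$ of level $r-1$, so $U_r$ has level $r$.

For $|J|=r-1$, let $\B^0_J$ consist of the fibers of $\chi_J$. Obtain $\B^{t+1}$ from $\B^t$ by Claim~\ref{c:weak} with error $\e_t$. Then $|\B^t_J|\le M_t$. For some $t<T$, the energy increases by at most $M^{-5}$ from $\B^t$ to $\B^{t+1}$. Fix this $t$ and an $r$-set $I$. Let $f_\omega$ and $f'_\omega$ be the proportions of color $\omega$ with respect to $\B_I^t$ and $\B_I^{t+1}$. By Cauchy--Schwarz,
\begin{equation}\label{e:close}
\sum_\omega\E|f_\omega-f'_\omega|\le M^{-2}.
\end{equation}
For $r=1$ no refinement is needed. Take $t=0$, with $M_0$ and $\e_0$ as above, let both partitions of $V_I$ be trivial, and put $U_1(M)=M^3$. Then~\eqref{e:close} and the conclusion of Claim~\ref{c:weak} hold trivially.

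\paragraph{Defining the labels.}
In each part of $\B_I^{t+1}$, choose an optimal coupling of the distributions $(f'_\omega)$ and $(f_\omega)$. This is a random recoloring rule that turns the first distribution into the second and changes the color with probability $\frac12\sum_\omega|f_\omega-f'_\omega|$.

Independently for every $v\in V_I$, do the following. Apply the rule to $\chi_I(v)$, obtaining $\tilde\chi(v)$. Cut $(0,1]$ into consecutive intervals of lengths $f_1(v),\dots,f_M(v)$. Choose $z$ uniformly in the interval belonging to $\tilde\chi(v)$, and set $\lambda_I(v)=\lceil M^3z\rceil$. If $v$ is uniform in a part of $\B_I^{t+1}$, then $z$ is uniform in $(0,1]$.

\paragraph{The labels are quasirandom.}
For each $b\in[M^3]$ we can write
\[
\Pr[\lambda_I(v)=b]=\sum_\omega u_\omega(v)\one[\chi_I(v)=\omega],
\]
where the $u_\omega$ take values in $[0,1]$, are $\B_I^{t+1}$-measurable, and satisfy $\sum_\omega u_\omega f'_\omega=M^{-3}$. By Claims~\ref{c:weak} and~\ref{c:round}, with probability at least $1-M^3\e_t>1/2$,
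\begin{equation}\label{e:top}
\big\|\one[\lambda_I=b]-M^{-3}\big\|_\square\le2\e_t\qquad\text{for all }b.
\end{equation}

\paragraph{The labels recover the colors.}
The part of $\B_I^t$ containing $v$, together with $\lambda_I(v)$, determines $\tilde\chi(v)$ unless the interval of length $M^{-3}$ corresponding to $\lambda_I(v)$ has a cut point in its interior. There are fewer than $M$ such intervals. By~\eqref{e:close}, we therefore recover $\chi_I$ outside a set of expected measure at most $2M^{-2}$. By Markov's inequality, we can fix an outcome in which this measure is at most $4M^{-2}$ and~\eqref{e:top} holds. Do this for every $r$-set $I$.

\paragraph{Completing the labeling.}
Apply the induction hypothesis, with parameter $M_t$, to the partitions $\B_J^t$ and to the given colorings of smaller uniformity. It yields a labeling of rank $r-1$ and size $a\in[M_t,U_{r-1}(M_t)]$. Since $M^3\le a$ and $2\e_t\le a^{-D}$, adding the maps $\lambda_I$ gives a labeling of rank $r$ and size $a$. It recovers each coloring of uniformity $r$ with error at most $4M^{-2}+r/M_t\le1/M$, and every other coloring with error at most $1/M_t\le1/M$.
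\end{proof}

\end{document}
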